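\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\numberwithin{figure}{section}
\numberwithin{table}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\tOm}{\widetilde\Omega}
\newcommand{\tTh}{\widetilde\Theta}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathbf E}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\EltOf}{\textsc{EltOf}}
\newcommand{\SetOf}{\textsc{SetOf}}
\newcommand{\mypar}[1]{\smallskip\noindent\textbf{#1}}

\title{Packing and Covering Linear Programs in Sub-linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

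\begin{document}
\maketitle

\begin{abstract}
We determine the query complexity of approximately solving packing and covering linear programs in the adjacency-list model. For any non-negative $n\times m$ matrix whose rows are listed in sorted order, we compute feasible primal and dual solutions within a factor $1+\eps$ of each other in time $\tO(n\sqrt m/\eps+m/\eps^2)$, for $\eps\ge m^{-1/2}$. The bound does not depend on the entries, on the optimum, or on the number of non-zeros. For square matrices it is $\tO(n^{3/2}/\eps)$, whereas earlier width-independent solvers read up to $n^2$ entries.

More generally, if the rows are sorted only up to a factor $\kappa$, the running time is $\tO(n\sqrt{m\lambda}+m\lambda)$, where $\lambda=\kappa/\eps^2$. We prove that this is optimal up to logarithmic factors, simultaneously in $m$, $n$, $\eps$ and $\kappa$, until it reaches $mn$.

We also settle weighted set cover in the oracle model of Indyk, Mahabadi, Rubinfeld, Vakilian and Yodpinyanee. With $n$ sets, $n$ elements, unsorted lists and costs in $[1,\kappa]$, where $\kappa\le n$, an $O(\log n)$-approximation takes time $\tTh(n^{3/2}\sqrt\kappa)$. With lists sorted by cost it takes time $\tTh(n^{3/2})$ for arbitrary costs. Finally, we show that the quantum query complexity of square covering programs at constant accuracy is $\tTh(n^{5/4}\kappa^{1/4})$.
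\end{abstract}

\section{Introduction}

A non-negative matrix $A\in\mathbb R^{n\times m}$ with no zero row defines a \emph{covering} program and its dual \emph{packing} program,
\[
\OPT=\min\{|x| : Ax\ge\one,\ x\ge0\}=\max\{|y| : A^{\top}y\le\one,\ y\ge0\},
\]
where $|\cdot|$ is the sum of the coordinates. Arbitrary positive costs and demands are absorbed by scaling the columns and rows. These programs include the relaxations of weighted set cover, dominating set and set packing, as well as zero-sum games with non-negative payoffs. We refer to rows as \emph{elements} and to columns as \emph{sets}.

There are two classical approaches to solving them quickly. The algorithm of Grigoriadis and Khachiyan~\cite{GK} can run in sub-linear time, but its error is additive. Making the error multiplicative costs a polynomial in the \emph{width} $\OPT\cdot\max_{ij}A_{ij}$, which is unbounded. The algorithms that descend from Luby and Nisan~\cite{LN} are width-independent, but they read the whole matrix. In particular, Koufogiannakis and Young~\cite{KY} achieve time $\tO(\mathrm{nnz}(A)+(m+n)/\eps^2)$, where the number of non-zeros $\mathrm{nnz}(A)$ may be $mn$.

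Indyk, Mahabadi, Rubinfeld, Vakilian and Yodpinyanee~\cite{IMRVY} showed that \emph{unweighted} set cover has an $O(\log n)$-approximation in time $\tO(m+n\sqrt m)$. Their bound combines one algorithm for small optimal covers with another for large ones. This case distinction is not available once there are weights, since a solution may combine a few expensive sets with many cheap ones. Extensions to the weighted problem and to the linear program are named as goals in~\cite{CSAIL}.

We therefore ask: \emph{can every packing and covering program be solved in sub-linear time, with no dependence on the width?} We show that it can if each row is sorted, and we determine the price of departing from sorted order.

\mypar{Data access model.}
We use the two oracles of~\cite{IMRVY}, extended to report values.
\begin{enumerate}
\item $\EltOf(j,t)$ returns the row index and the value of the $t$-th non-zero entry of column $j$. The order of this list is arbitrary.
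\item $\SetOf(i,t)$ returns the column index $j$ and the value of the $t$-th non-zero entry of row $i$, together with a \emph{key} in $[A_{ij},\kappa A_{ij}]$. The keys are non-increasing along each row.
\end{enumerate}
Both return $\bot$ past the end of the list. We call such an input \emph{$\kappa$-ordered}, and $\kappa\ge1$ is known to the algorithm.

A matrix with sorted rows is $1$-ordered, with each entry serving as its own key. For weighted set cover, $A_{ij}$ is the reciprocal of the cost of set $j$ when that set contains element $i$. Sorted rows then mean that each element lists its sets from cheapest to most expensive. If the lists are in arbitrary order and the costs lie in $[1,\kappa]$, the input is $\kappa$-ordered with all keys equal to $1$. Thus the model of~\cite{IMRVY} is a special case with $\kappa=1$.

Throughout, $0<\eps\le 1$,
\[
\lambda=\kappa/\eps^2,\qquad L=\ln(2mn),
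\]
and $\tO,\tOm,\tTh$ hide powers of $L$. ``With high probability'' (w.h.p.) means with probability $1-O(1/(mn))$. Running times count arithmetic operations on reals, and a uniform or exponential random variable can be drawn at unit cost.

\subsection{Overview of our results}

Table~\ref{tab} lists the results. The main one is that the randomized query complexity of finding a $(1+\eps)$-approximate covering solution is
\[
\tTh\bigl(n\sqrt{m\lambda}+m\lambda\bigr)
\]
for small $\eps$ and for $\lambda$ up to $\min\{m,n\}/O(L)$, at which point the bound is $\tOm(mn)$. The upper bound holds for the running time, and the algorithm also returns a packing solution. Rounding its output gives an $O(\log n)$-approximation for weighted set cover and for covering integer programs.

For $m=n$ we further show that relaxing the approximation factor to $\mathrm{polylog}\,n$ saves only polylogarithmic factors, and we give matching quantum bounds.

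\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|}
\hline
Problem & Approximation & Model & Complexity & Section\\
\hline\hline
Packing and covering & $1+\eps$ & time & $\tO(n\sqrt{m\lambda}+m\lambda)$ & \ref{sec:first}\\
Covering & $1+\eps$ & queries & $\tOm(n\sqrt{m\lambda}+m\lambda)$ & \ref{sec:lb}\\
Covering & $1+\eps$, $\eps$ fixed & quantum queries & $\tO(n(m\kappa)^{1/4}+m\sqrt\kappa)$ & \ref{sec:second}\\
\hline
Weighted set cover & $O(\log n)$ & time & $\tO(n\sqrt{m\kappa}+m\kappa)$ & \ref{sec:alg}\\
Same, $m=n$ & $\alpha$ & queries & $\tOm(n^{3/2}\kappa^{1/2}/\alpha)$ & \ref{sec:wsc}\\
Same, $m=n$ & $\alpha$ & quantum queries & $\tOm(n^{5/4}\kappa^{1/4}/\alpha^{3/2})$ & \ref{sec:wsc}\\
\hline
\end{tabular}
\caption{Results for $\kappa$-ordered inputs, with $\lambda=\kappa/\eps^2$. The last two bounds also hold for fractional covers. The theorems give the ranges of the parameters.}
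\label{tab}
\end{table}

All lower bounds concern \emph{finding} a solution, and we make no claim about estimating its value. The quantum upper bound counts queries only, and its dependence on $\eps$ is not optimized.

\subsection{Related work}

For explicit programs, time $\tO(\mathrm{nnz}(A)/\eps)$ is achieved in~\cite{AO,WRM}. Diakonikolas and Kornowski~\cite{DK} recently gave nearly tight deterministic bounds on the number of matrix--vector products. A single such product already reads the entire matrix. Sub-linear algorithms for matrix games, both classical~\cite{GK,CHW,CJST} and quantum~\cite{vAG}, have additive error that scales with a norm of the matrix. Objois and Vladu~\cite{OV} obtain quantum speedups for packing and covering by sampling entire constraints.

For unweighted set cover with optimum $k$, the time bounds in~\cite{IMRVY} are $\tO(mn/k)$ and $\tO(m+nk)$. For the latter they also credit Young with a constant-factor fractional solution. Their lower bounds apply to small $k$, to approximation factors close to $1$, or to verifying a given cover. Related algorithms that use membership queries appear in work on navigable graphs~\cite{KPW,Conway}. We know of no earlier width-independent classical algorithm that is sub-linear for general packing and covering programs.

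\subsection{Overview of the Algorithms}

The classical algorithm runs the coupled primal--dual dynamics of~\cite{GK,KY} in continuous time. Random counters stand in for $Ax$ and $A^\top y$. The coupling, the use of counters and the product potential are due to those papers. Our task is to drive the counters without reading the matrix. To describe the three steps, take $\kappa=1$ and $\OPT\approx1$.

First, we spend an $O(\eps)$ fraction of the budget uniformly on all columns. This is a fractional form of the set sampling of~\cite{DIMV,IMRVY}. It gives a row with average entry $\rho$ a surplus of about $\eps\rho$.

Second, we use this surplus to let the counter of that row move in steps of size $\rho$ instead of $1$. A row with a large sum is expensive to sample, but it now needs proportionally fewer samples. All rows therefore cost the same, and this is what yields the optimal dependence on $\eps$.

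Third, we represent the increments that column $j$ causes in row $i$ as Poisson \emph{marks} on the axis of $x_j$. Marks below a threshold $B$ are generated in advance by sampling from the rows. Marks above $B$ are generated by reading column $j$, if $x_j$ ever gets there. Few columns do, and balancing the two costs gives $n\sqrt m/\eps$. Splitting work between the two sides of a matrix is familiar from bidirectional PageRank estimation~\cite{LBG}. Fixing Poisson clocks in advance is familiar from stochastic simulation~\cite{Anderson}.

The quantum algorithm applies the same split to a round-based method in the style of~\cite{LN,Young}. In each round, only $\tO(n)$ of the $\tO(n\sqrt m)$ examined positions affect the row counters, and Grover search finds them.

\subsection{Overview of the Lower Bounds}

All our hard instances come from one gadget. It encodes a matrix of bits by the swap operation of~\cite{IMRVY}, so that each oracle answer depends on a single bit.

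\mypar{The term $n\sqrt{m\lambda}$.}
A known solution covers every element except one, which falls short by a $\Theta(\eps)$ fraction. The remaining budget can repair only a small fraction of the elements. The algorithm must therefore detect a small bias in an unknown row.

\mypar{The term $m\lambda$.}
The sets are divided into bundles, and one set in each bundle is slightly more useful than the others. Any near-optimal solution identifies most of these sets.

\mypar{Large approximation factors.}
Each element lies in either one or none of the sets of a known partial cover. An approximate solution yields a short list containing all elements of the second kind.

\section{Preliminaries for the Lower Bounds}

We describe instances as set systems with a demand $d_e$ for each element and a cost $c_S$ for each set. The matrix has $A_{eS}=1/(d_ec_S)$ for $e\in S$. Thus $x_S$ is the amount spent on $S$, and the constraint of $e$ reads $\sum_{S\ni e}x_S/c_S\ge d_e$. Unless stated otherwise, every key in row $e$ equals $1/d_e$. This is $\kappa$-ordered whenever the costs lie in $[1,\kappa]$.

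\begin{definition}[Swap instance]\label{def:swap}
Let $R,k,G$ be positive integers such that $G$ divides $R$, let $\xi\in\{0,1\}^{R\times k}$, and write $g(i)=i\bmod G$. The instance has:
\begin{itemize}
\item elements $e_i$ and $e_i'$ for $i\in[R]$;
\item \emph{main} sets $S_j$ of cost $1$ for $j\in[k]$;
\item \emph{filler} sets $T_{j,g}$ of cost $\kappa$ for $j\in[k]$ and $0\le g<G$.
\end{itemize}
If $\xi_{ij}=1$, then $e_i\in S_j$ and $e_i'\in T_{j,g(i)}$. If $\xi_{ij}=0$, then $e_i'\in S_j$ and $e_i\in T_{j,g(i)}$. In both cases these incidences occupy position $j$ in the lists of $e_i$ and $e'_i$, position $i$ in the list of $S_j$, and position $\lceil i/G\rceil$ in the list of $T_{j,g(i)}$.
\end{definition}

We will add further elements and sets whose incidences and list positions do not depend on $\xi$. To reach exactly $m$ sets and $n$ elements, we pad with empty sets and with duplicates of an existing element. Every oracle query is then answered by reading at most one bit of $\xi$, so it suffices to count bit queries.

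Put $p=1/(\kappa G)$. For $x\ge 0$, the coverage that $x$ gives to $e_i$ is at most
\[
\phi_i(x)=\sum_j\xi_{ij}x_{S_j}+\frac1\kappa\sum_jx_{T_{j,g(i)}}.
\]
This quantity is non-decreasing in $\xi$, and
\begin{equation}\label{eq:sum}
\sum_i\phi_i(x)=\sum_j\Bigl(\sum_i\xi_{ij}\Bigr)x_{S_j}+pR\sum_{j,g}x_{T_{j,g}}.
\end{equation}

The \emph{history} of a run consists of the algorithm's random coins, its queries and their answers. We use a standard change-of-measure bound.

\begin{lemma}\label{lem:needle}
Let $p\le1/4$, $\gamma\le1/2$ and $p'\in\{(1-\gamma)p,(1+\gamma)p\}$. Consider independent bits divided into $b$ blocks. Under $\mathcal D_0$ all bits have mean $p$. Under $\mathcal D_i$ the bits of block $i$ have mean $p'$ and the others have mean $p$. For an algorithm making at most $Q$ queries, let $\Delta_i$ be the total variation distance between its histories under $\mathcal D_0$ and $\mathcal D_i$. Then
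\[
\frac1b\sum_{i=1}^b\Delta_i\le\gamma\sqrt{2pQ/b}.
\]
\end{lemma}
\begin{proof}
The Kullback--Leibler divergence for one bit is at most $(p-p')^2/(p'(1-p'))\le4\gamma^2p$. Let $Q_i$ be the number of distinct bits queried in block $i$. By the chain rule, the divergence between the two histories is at most $4\gamma^2p\,\E_{\mathcal D_0}[Q_i]$. Pinsker's inequality gives $\Delta_i\le\gamma\sqrt{2p\,\E_{\mathcal D_0}[Q_i]}$. Now use $\sum_iQ_i\le Q$ and the concavity of the square root.
\end{proof}

\section{Lower Bounds for Covering Programs}\label{sec:lb}

\begin{theorem}\label{thm:lb}
Let $\eps\le1/400$ and $\Lambda=\lceil100L\lambda\rceil$, and suppose that $\min\{m,n\}\ge10^5\Lambda$. Consider a randomized algorithm that, on every $\kappa$-ordered input, returns with probability at least $2/3$ a feasible $x$ with $|x|\le(1+\eps)\OPT$. It must make $\Omega(n\sqrt{m\lambda/L}+m\lambda)$ queries.
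\end{theorem}

Fix such an algorithm with at most $Q$ queries, and let $\gamma=100\eps\le1/4$. Call a sum of independent bits \emph{typical} if it is within a factor $1\pm\eps$ of its mean. By the Chernoff bound, any $m+n$ such sums, each of mean at least $50L/\eps^2$, are all typical with probability at least $0.99$. Note that $\Lambda/\kappa\ge100L/\eps^2$.

\subsection{The Lower Bound from a Deficient Element}

\begin{lemma}\label{lem:row}
Let $G=\lfloor\sqrt{m/(2\Lambda)}\rfloor$ and $k=G\Lambda$. If $n\ge3k$, then $Q=\Omega(n\sqrt{m\lambda/L})$.
\end{lemma}

\begin{proof}
\emph{Construction.} Let $R$ be the largest multiple of $G$ that is at most $n/3$. Then $R\ge k$ and $R\ge n/6$. Take the swap instance, and give every $e_i$ and $e'_i$ the demand $(1-\eps)pk$. For each $j$, add an element of demand $1$ that lies only in $S_j$. There are $k(G+1)\le m$ sets and $2R+k\le n$ elements. Moreover, $p\le1/G\le1/100$ and $pR\ge pk=\Lambda/\kappa$.

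Define $\mathcal D_0,\dots,\mathcal D_R$ as in Lemma~\ref{lem:needle}, with the rows of $\xi$ as blocks and $p'=(1-\gamma)p$. Let $x^0$ spend $1$ on every main set and nothing elsewhere. For the output $x$, put $z=x-x^0$. Let $\mathcal E_i$ be the event
\[
z\ge0,\qquad |z|\le3\eps k,\qquad \phi_i(z)\ge98\eps pk .
\]

\emph{The event $\mathcal E_i$ is likely under $\mathcal D_i$.} Suppose that all row sums of $\xi$ are typical. Then $x^0$ satisfies every element except $e_i$. In particular, each $e'_\ell$ lies in at least $k-2pk\ge pk$ main sets. The shortfall at $e_i$ is between $(\gamma-2\eps)pk=98\eps pk$ and $\gamma pk$. It can be repaired by spending more on one main set that contains $e_i$. Hence $\OPT\le k+\gamma pk\le(1+\eps)k$.

The added elements force $z\ge0$ for every feasible $x$. A correct output also has $|z|\le(1+\eps)^2k-k\le3\eps k$, and $z$ must cover the shortfall. Therefore $\Pr_{\mathcal D_i}[\mathcal E_i]\ge0.65$.

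\emph{Most of the events are unlikely under $\mathcal D_0$.} Suppose that all column sums of $\xi$ are typical, and that $z\ge0$ and $|z|\le3\eps k$. By~\eqref{eq:sum}, $\sum_i\phi_i(z)\le2pR|z|\le6\eps pkR$. So $\mathcal E_i$ holds for at most a $6/98$ fraction of the indices. It follows that $\frac1R\sum_i\Pr_{\mathcal D_0}[\mathcal E_i]\le0.08$.

\emph{Comparison.} The history determines $z$. Given the history, the unread bits of row $i$ are independent, and their mean is larger under $\mathcal D_0$ than under $\mathcal D_i$. The event $\mathcal E_i$ is increasing in these bits. Thus $\Pr_{\mathcal D_i}[\mathcal E_i]\le\Pr_{\mathcal D_0}[\mathcal E_i]+\Delta_i$. Averaging over $i$ and applying Lemma~\ref{lem:needle} gives $\gamma\sqrt{2pQ/R}\ge1/2$. Therefore
\[
Q=\Omega\bigl(R/(\eps^2p)\bigr)=\Omega(n\lambda G)=\Omega\bigl(n\sqrt{m\lambda/L}\bigr).\qedhere
\]
\end{proof}

\subsection{The Lower Bound from Favorable Sets}

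\begin{lemma}\label{lem:col}
$Q=\Omega(m\lambda)$.
\end{lemma}

\begin{proof}
\emph{Construction.} Let $G=4$, $d=4\Lambda$, $b=\lfloor m/(5d)\rfloor$ and $k=db$. Let $R$ be the largest multiple of $4$ that is at most $n/3$. Then $b\ge4$, $p\le1/4$ and $pR\ge pd=\Lambda/\kappa$.

Take the swap instance, and divide the main sets into $d$ bundles of size $b$. For each bundle, add an element of demand $1$ that lies in exactly the sets of that bundle. Give every $e_i$ and $e_i'$ the demand $(1-\eps)(1+\gamma)pd$. There are $5k\le m$ sets and $2R+d\le n$ elements.

In each bundle, choose one \emph{favorable} set uniformly and independently. The bits $\xi_{ij}$ are independent, with mean $(1+\gamma)p$ if $S_j$ is favorable and mean $p$ otherwise.

\emph{A correct output identifies the favorable sets.} Suppose that all column sums of $\xi$ are typical, and so are all row sums restricted to the favorable columns. Spending $1$ on each favorable set is then feasible. In particular, each $e_i'$ receives at least $d-2pd\ge2pd$. So a correct output has $|x|\le(1+\eps)d$.

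Let $\mu$ be the amount that $x$ spends outside the favorable sets. Summing the constraints of the $e_i$ and using~\eqref{eq:sum}, we get
\[
(1-\eps)(1+\gamma)d\le(1+\eps)\bigl((1+\gamma)|x|-\gamma\mu\bigr).
\]
Hence $\gamma\mu\le3\eps(1+\gamma)d$, and so $\mu\le d/25$.

In each bundle, guess the set on which $x$ spends the most. Every bundle receives at least $1$, so a wrong guess contributes at least $1/2$ to $\mu$. Thus, with probability at least $0.65$, a $0.92$ fraction of the guesses are right.

\emph{Reduction to one bundle.} In any run, at most $d/10$ bundles receive more than $q=10Q/d$ queries. So some fixed bundle is guessed correctly, after at most $q$ queries to it, with probability at least $0.65\cdot0.92-0.1>0.49$. Simulate the other bundles internally, and stop if the limit $q$ would be exceeded. This gives a $q$-query algorithm that finds the favorable column among $b$ columns with probability at least $0.49$.

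Apply Lemma~\ref{lem:needle} with these columns as blocks. Under $\mathcal D_0$, the probabilities of the $b$ possible guesses sum to at most $1$. Hence $0.49\le1/b+\gamma\sqrt{2pq/b}$. This gives $q=\Omega(b\lambda)$ and $Q=\Omega(db\lambda)=\Omega(m\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
If the hypothesis of Lemma~\ref{lem:row} holds, combine the two lemmas. Otherwise $n=O(\sqrt{m\Lambda})$. Then $n\sqrt{m\lambda/L}=O(m\lambda)$, and Lemma~\ref{lem:col} suffices.
\end{proof}

\section{Sub-Linear Algorithms for Packing and Covering}\label{sec:alg}

\begin{theorem}\label{thm:main}
Let $\lambda\le m$. There is a randomized algorithm that, given a $\kappa$-ordered input, w.h.p.\ runs in time $\tO(n\sqrt{m\lambda}+m\lambda)$ and returns $x,y\ge0$ with
\[
Ax\ge\one,\qquad A^\top y\le\one,\qquad |x|\le(1+\eps)|y|.
\]
\end{theorem}

\begin{theorem}\label{thm:quantum}
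Let $\lambda\le m$. There is a quantum algorithm that, given a $\kappa$-ordered input, w.h.p.\ returns a feasible $x$ with $|x|\le(1+\eps)\OPT$ after $\tO\bigl(n(m\kappa)^{1/4}+m\sqrt\kappa\bigr)\cdot\mathrm{poly}(1/\eps)$ queries.
\end{theorem}

A \emph{covering integer program} is $\min\{c^\top z: Mz\ge\one,\ z\in\mathbb Z_{\ge0}^m\}$, where $c>0$ and $M$ has entries in $[0,1]$. Weighted set cover is the case of a $0/1$ matrix. Standard randomized rounding gives the following.

\begin{corollary}\label{cor:round}
Suppose that the matrix $A_{ij}=M_{ij}/c_j$ is $\kappa$-ordered, where $\kappa\le m$. Then an $O(\log n)$-approximate solution of the integer program can be found in time $\tO(n\sqrt{m\kappa}+m\kappa)$, with probability at least $0.9$.
\end{corollary}
\begin{proof}
Compute $x$ by Theorem~\ref{thm:main} with $\eps=1$, and let $\beta=8\ln(100n)$. Round each $\beta x_j/c_j$ independently to an adjacent integer $z_j$, preserving its mean. Each $(Mz)_i$ is a sum of independent variables in $[0,1]$ with total mean at least $\beta$. By the Chernoff bound, it is below $\beta/2$ with probability at most $e^{-\beta/8}=1/(100n)$. The expected cost is $\beta|x|\le2\beta\,\OPT$, and Markov's inequality completes the proof.
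\end{proof}

\subsection{Preliminaries}

Let $r_i=\sum_jA_{ij}$. Both algorithms access the rows only through the following lemma.

\begin{lemma}[Row sampling]\label{lem:probe}
After $O(\log m)$ queries to row $i$, we know a number $\bar r_i\in[r_i,2\kappa r_i]$ and can \emph{probe} the row. A probe takes one query and $O(\log m)$ time. It returns each column $j$ with probability $A_{ij}/\bar r_i$, and fails otherwise.
\end{lemma}
\begin{proof}
Find the length of the list by binary search. Let $a_t$ and $b_t$ be the value and the key at position $t$. Read the keys at the powers of two, and put $\bar b_t=b_{2^{\lfloor\log_2t\rfloor}}$. Then $a_t\le\bar b_t\le b_{\lceil t/2\rceil}$. So $\bar r_i=\sum_t\bar b_t$ lies between $r_i$ and $2\sum_tb_t\le2\kappa r_i$. A probe chooses position $t$ with probability $\bar b_t/\bar r_i$, queries it, and accepts with probability $a_t/\bar b_t$.
\end{proof}

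A probe succeeds with probability $r_i/\bar r_i\ge1/(2\kappa)$. So $O(\kappa L)$ probes per row give, w.h.p., numbers $s_i$ with $s_i\le r_i\le2s_i$ for all $i$. We condition on this event. With $s=\min_is_i$, we have
\begin{equation}\label{eq:range}
1/(2s)\le\OPT\le m/s .
\end{equation}
Indeed, every feasible $x$ has $1\le(Ax)_i\le r_i|x|$ for all $i$, and $x=\one/s$ is feasible.

Both algorithms try guesses $\theta$ for $\OPT$ in increasing order, starting at $1/(2s)$. For a guess $\theta$, we multiply $A$ and the numbers $r_i,\bar r_i,s_i$ by $\theta$. This divides the optimum by $\theta$. In the analysis of a single guess, all symbols refer to the scaled instance.

Let $\delta\le1/100$ be an accuracy parameter, and put $\rho_i=s_i/m$. Call row $i$ \emph{dense} if $\rho_i\ge1/(4\delta)$. The next lemma is immediate from $s_i\le r_i\le2s_i$ and $\bar r_i\le 2\kappa r_i$.

\begin{lemma}[Fractional set sampling]\label{lem:base}
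The vector $u=(4\delta/m)\one$ satisfies $|u|=4\delta$ and $(Au)_i\ge4\delta\rho_i$. In particular, it covers every dense row. Moreover, $r_i\le2m\rho_i$ and $\bar r_i\le4\kappa m\rho_i$ for every $i$.
\end{lemma}

\subsection{First Algorithm: classical}\label{sec:first}

Set
\[
\delta=\eps/100,\qquad N=10L/\delta^2,\qquad J_i=\max\{1,\rho_i\}.
\]
The number $J_i$ is the step size of the counter of row $i$. If the row is not dense, then $\delta J_i\le1/4$. Figure~\ref{fig:main} defines a continuous-time process for one guess. We first analyze the process, and then show how to simulate it exactly.

\begin{figure}[h]
\centering
\fbox{\begin{minipage}{0.92\textwidth}
\underline{\textsc{CoupledCover}}:
\begin{enumerate}
\item Start with $x=0$, $y=0$, and all weights $w_i=v_j=1$. Row $i$ is \emph{active} if it is not dense and $w_i>e^{-\delta N}$.
\item At every moment, let $W=\sum_{i\text{ active}}w_i$ and $V=\sum_jv_j$. Let $q_j=v_j/V$. Let $p_i=w_i/W$ for active rows and $p_i=0$ for the others.
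\item Until no row is active or the time reaches $2N$:
\begin{itemize}
\item $x$ and $y$ grow at rates $\dot x=q$ and $\dot y=p$;
\item each active row $i$ is \emph{hit} at rate $(Aq)_i/J_i$, which multiplies $w_i$ by $1-\delta J_i$;
\item each column $j$ is \emph{hit} at rate $(A^\top p)_j$, which multiplies $v_j$ by $1+\delta$.
\end{itemize}
\item If some row is still active, fail. Otherwise return
\[
\hat x=\frac1{1-\delta}\Bigl(\frac{x}{(1-\delta)N}+u\Bigr),\qquad \hat y=\frac{y}{(1+4\delta)N}.
\]
\end{enumerate}
\end{minipage}}
\caption{The process run for one guess of the optimum. Hits occur one at a time.}
\label{fig:main}
\end{figure}

\begin{lemma}\label{lem:correct}
With probability at least $1-(2mn)^{-8}$, all of the following hold.
\begin{enumerate}
\item[(a)] Every row and every column is hit $O(N)$ times.
\item[(b)] If $\OPT\le1$, the process does not fail.
\item[(c)] If the process does not fail, then $\hat x$ and $\hat y$ are feasible and $|\hat x|\le(1+7\delta)|\hat y|+5\delta$.
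\end{enumerate}
\end{lemma}

\begin{proof}
For non-dense rows $i$ and all columns $j$, consider
\[
WV,\qquad
X_i=\frac1{w_i}\exp\Bigl(-\frac{\delta\,(Ax)_i}{1-\delta J_i}\Bigr),\qquad
Y_j=\frac1{v_j}\exp\Bigl(\frac{\delta\,(A^\top y)_j}{1+\delta}\Bigr).
\]
We check that each has non-positive drift.
\begin{itemize}
\item Row hits decrease $W$ at expected rate at least $\delta W\,p^\top Aq$, since deactivating a row only lowers $W$ further. Column hits increase $V$ at expected rate $\delta V\,p^\top Aq$. No hit changes both $W$ and $V$.
\item A hit on row $i$ increases $X_i$ by a fraction $\delta J_i/(1-\delta J_i)$, and such hits occur at rate at most $(Aq)_i/J_i$. Between hits, $X_i$ decays at relative rate $\delta(Aq)_i/(1-\delta J_i)$.
\item A hit on column $j$ decreases $Y_j$ by a fraction $\delta/(1+\delta)$, and such hits occur at rate $(A^\top p)_j$. This cancels the growth of $Y_j$ between hits.
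\end{itemize}
All rates are bounded, so these quantities are non-negative supermartingales. Their initial values are at most $mn$, $1$ and $1$. Let $\tau$ be the time at which the process stops. By the maximal inequality, they all stay below $e^{10L}=e^{\delta^2N}$ up to time $\tau$, except with probability $(mn+m+n)e^{-10L}\le(2mn)^{-8}$. Assume that they do.

Before time $\tau$ some row is active, so $W>e^{-\delta N}$. Hence
\[
\ln v_j\le\ln V\le\delta(1+\delta)N .
\]
This bounds the number of hits on each column by $O(N)$. A row becomes inactive after at most $\lceil N\rceil$ hits. This proves (a).

Combining the last inequality with the bound on $Y_j$ gives
\[
(A^\top y)_j\le\frac{1+\delta}\delta\bigl(\delta^2N+\delta(1+\delta)N\bigr)\le(1+4\delta)N .
\]
By continuity this also holds at time $\tau$. So $\hat y$ is feasible whether or not the process fails. Since $|x|=|y|=\tau$, failure implies $\OPT\ge2/(1+4\delta)>1$. This proves (b).

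If the process does not fail, every non-dense row ends with $w_i\le e^{-\delta N}$. The bound on $X_i$ then gives
\[
\frac{(Ax)_i}{(1-\delta)N}\ge1-\delta J_i\ge1-\delta-\delta\rho_i .
\]
By Lemma~\ref{lem:base}, the vector $u$ makes up the loss $\delta\rho_i$ and covers the dense rows. So $\hat x$ is feasible. Finally,
\[
|\hat x|=\frac{1+4\delta}{(1-\delta)^2}\,|\hat y|+\frac{4\delta}{1-\delta}\le(1+7\delta)|\hat y|+5\delta.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sim}
\textsc{CoupledCover} can be simulated exactly. With probability at least $1-(2mn)^{-7}$, the simulation takes time $\tO(n\sqrt{\kappa mN}+nN+\kappa mN)$.
\end{lemma}

\begin{proof}
\emph{Column hits.} Probe each row $i$ at rate $p_i\bar r_i$, and hit the column that the probe returns, if any. Column $j$ is then hit at rate $\sum_ip_iA_{ij}$, as required. Whatever the past, a probe succeeds with probability at least $1/(2\kappa)$. By Lemma~\ref{lem:correct}(a) there are $O(mN)$ successes. So by the Chernoff bound there are $O(\kappa mN)$ probes.

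\emph{Row hits.} For every non-dense row $i$ and every column $j$, consider an independent Poisson process of \emph{marks} on $[0,\infty)$ with intensity $A_{ij}/J_i$. Hit row $i$ whenever $x_j$ reaches one of these marks while the row is active.

The trajectory up to any moment depends only on the marks already reached. Given this trajectory, the marks beyond the current values $x_j$ are still independent Poisson processes with the same intensities. This is the usual random time-change representation; see~\cite{Anderson}. Since $\dot x_j=q_j$, an active row $i$ is hit at rate $\sum_jq_jA_{ij}/J_i$, as required.

Let $B=\sqrt{N/(\kappa m)}$. We generate the marks in two parts.
\begin{itemize}
\item \emph{Marks in $[0,B)$.} At the start, probe each non-dense row $i$ a $\Poi(B\bar r_i/J_i)$ number of times. A probe that returns $j$ places a mark for $(i,j)$ uniformly in $[0,B)$. By Poisson thinning, these are independent processes with the right intensities. By Lemma~\ref{lem:base} and the choice of $J_i$, we have $\bar r_i/J_i\le4\kappa m$ for \emph{every} row. So the total number of probes is Poisson with mean at most $4n\kappa mB=4n\sqrt{\kappa mN}$.

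\item \emph{Marks in $[B,\infty)$.} When $x_j$ reaches $B$, read column $j$ with $\EltOf$. For each active row in it, draw the first mark after $B$ using an exponential gap. Whenever such a mark is reached, draw the next one if its row is still active. Since $|x|\le2N$, at most $2N/B$ columns are ever read. This takes $O(n\sqrt{\kappa mN})$ queries and creates at most that many first marks. Every later mark is charged to one of the $O(nN)$ row hits.
\end{itemize}
Marks of inactive rows are discarded when they are reached. By the Poisson tail bound, the total number of events is $O(n\sqrt{\kappa mN}+nN+\kappa mN)$ with the stated probability.

\emph{Data structures.} Maintain the two clocks $\sigma=\int dt/V$ and $\sigma'=\int dt/W$. Both are linear in $t$ between events. We have $dx_j=v_j\,d\sigma$, and $dy_i=w_i\,d\sigma'$ for active rows. So a coordinate needs to be updated only at its own events and at the end.

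Each column keeps its pending marks, and the point $B$, in a heap. The value of $\sigma$ at which it reaches the next of them changes only at an event of that column. A global heap holds these $m$ values.

A binary tree over the numbers $w_i\bar r_i$ of the active rows gives the total rate of probes and samples the row to be probed. After each event, we draw a fresh exponential waiting time for the next probe and compare it with the top of the global heap. Each event takes $O(L)$ operations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run \textsc{CoupledCover} for the guesses $\theta=2^a/(2s)$, $a=0,1,\dots$, and stop at the first one that does not fail. By~\eqref{eq:range} and Lemma~\ref{lem:correct}(b), w.h.p.\ this happens after $O(L)$ guesses, and the final guess is at most twice the original optimum.

The scaled optimum is therefore at least $1/2$. So $|\hat x|\ge1/2$ and $5\delta\le10\delta|\hat x|$. Lemma~\ref{lem:correct}(c) gives
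\[
|\hat x|\le\frac{1+7\delta}{1-10\delta}\,|\hat y|\le(1+\eps)|\hat y| .
\]
We return $\theta\hat x$ and $\theta\hat y$, which are feasible for the original matrix.

Computing the numbers $s_i$ takes time $\tO(n\kappa)$, and each guess takes the time stated in Lemma~\ref{lem:sim}. We have $\kappa N=O(\lambda L)$. Since $\lambda\le m$, both $n\kappa$ and $nN$ are $\tO(n\sqrt{m\lambda})$. The time bound follows.
\end{proof}

\subsection{Second Algorithm: quantum}\label{sec:second}

Here the two oracles may be queried in superposition. In this subsection, $\tO$ also hides powers of $1/\eps$. We use two standard tools. Each has failure probability $(mn)^{-c}$, for any constant $c$, at a logarithmic overhead.
\begin{itemize}
\item If $r\ge1$ of $T$ items are marked, a marked item can be found with $\tO(\sqrt{T/r})$ queries, without knowing $r$. The case $r=0$ is recognized with $\tO(\sqrt T)$ queries~\cite{BBHT}.
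\item The success probability $a$ of a one-query procedure can be estimated within any fixed factor greater than $1$ with $\tO(1/\sqrt a)$ queries~\cite{BHMT}.
\end{itemize}
The second tool gives the numbers $s_i$ with $\tO(n\sqrt\kappa)\le\tO(n(m\kappa)^{1/4})$ queries. The first gives the following.

\begin{lemma}\label{lem:count}
Suppose that each of $T$ items has either a label in $[K]$ or no label, and that this can be determined with one query. For an integer $H\ge1$, the number of items with each label, capped at $H$, can be computed with $\tO(\sqrt{TKH})$ queries.
\end{lemma}
\begin{proof}
Repeatedly find and record an unrecorded item whose label has been recorded fewer than $H$ times. The final number $F$ of records is the sum of the capped counts, so $F\le KH$. When $r$ records remain to be made, at least $r$ items qualify. The total cost is $\tO(\sqrt T+\sum_{r\le F}\sqrt{T/r})=\tO(\sqrt{TKH})$.
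\end{proof}

Let $\delta$ be $\eps$ divided by a large constant, and put $U=L/\delta$ and $\eta=\delta/(U+1)$. Figure~\ref{fig:q} gives the procedure for one guess. It and its analysis are an error-tolerant version of the parallel method in~\cite{Young}.

\begin{figure}[h]
\centering
\fbox{\begin{minipage}{0.92\textwidth}
\underline{\textsc{RoundCover}}: Let $x=(\delta/m)\one$, and let $I$ be the set of non-dense rows. Repeat:
\begin{enumerate}
\item For each $i\in I$, compute $a_i$ with $|a_i-(Ax)_i|\le\delta$. Remove from $I$ all rows with $a_i\ge U$. If $I$ is empty, return $x/(U-\delta)+u$.
\item Let $p$ be the distribution on $I$ proportional to $e^{-a_i}$. Find a set of columns that includes every $j$ with $(A^\top p)_j\ge1-4\delta$ and no $j$ with $(A^\top p)_j<1-5\delta$.
\item Multiply $x_j$ by $1+\eta$ for every column in this set.
\end{enumerate}
\end{minipage}}
\caption{The round-based procedure for one guess of the optimum.}
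\label{fig:q}
\end{figure}

\begin{lemma}\label{lem:round}
At the start of every round, $|x|\le(1+O(\delta))U\le2U$, and $(Ax)_i\le U+1$ for all $i\in I$. Any returned vector is feasible and has cost at most $1+O(\delta)$. If $\OPT\le1$, the procedure returns within $\tO(1)$ rounds.
\end{lemma}

\begin{proof}
Initially $(Ax)_i\le1/2$ on $I$, by Lemma~\ref{lem:base}. A row that survives Step~1 has $(Ax)_i\le U+\delta$, and Step~3 adds at most $\delta$ to this. This proves the bound on $(Ax)_i$.

Let $\Phi=\sum_{i\in I}e^{-(Ax)_i}$, and let $\pi_i=e^{-(Ax)_i}/\Phi$ for $i\in I$. At Step~2, the distributions $p$ and $\pi$ agree up to a factor $e^{2\delta}$. So every selected column has $(A^\top\pi)_j\ge1-7\delta$. We have $e^{-z}\le1-(1-\delta)z$ for $z\in[0,\delta]$. Hence an increment $\Delta x$ in Step~3 multiplies $\Phi$ by at most $1-(1-8\delta)|\Delta x|$. Therefore
\[
\Phi\le n\exp\bigl(-(1-8\delta)(|x|-\delta)\bigr).
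\]
At Step~2 we also have $\Phi\ge e^{-U-\delta}$. As $\ln n\le\delta U$, it follows that $|x|\le(1+O(\delta))U$, both before and after Step~3. Every removed row has $(Ax)_i\ge U-\delta$, and $u$ covers the dense rows. This proves the claims about the output.

Now suppose that $\OPT\le1$. Measure $\Phi$ at Step~2, and consider a run of consecutive rounds in which it stays above $1-\delta$ times its first value. In the last of these rounds, some column has $(A^\top\pi)_j\ge1$, because an optimal solution $x^*$ has $\pi^\top Ax^*\ge1$ and $|x^*|\le1$. The sum $\sum_{i\in I}A_{ij}e^{-(Ax)_i}$ never increases. So in every round of the run, $(A^\top\pi)_j\ge1-\delta$ and $(A^\top p)_j\ge1-3\delta$. Thus $x_j$ is multiplied by $1+\eta$ in each of these rounds.

Since $\delta/m\le x_j\le2U$, the run has $O(\log(mU/\delta)/\eta)$ rounds. Since $e^{-U-\delta}\le\Phi\le n$, all rounds split into $O(U/\delta)$ such runs.
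\end{proof}

\begin{lemma}\label{lem:qround}
A round can be carried out with $\tO(n(m\kappa)^{1/4}+m\sqrt\kappa)$ queries and failure probability $(mn)^{-c}$, for any constant $c$.
\end{lemma}

\begin{proof}
Let $\beta=\lceil CUL/\delta^2\rceil$ for a large constant $C$, and let $B=1/\sqrt{\kappa m}$. We create items whose random choices are all drawn classically in advance. The label of an item is then determined by one query.

\emph{Step 1.} There are two kinds of items.
\begin{itemize}
\item For each $i\in I$, create $\Poi(\beta B\bar r_i)$ probes of row $i$. If a probe returns a column with $x_j\le B$, give it the label $i$ with probability $x_j/B$.
\item For each of the at most $2U/B$ columns with $x_j>B$, and each position $t\le n$, create $\Poi(\beta(U+1))$ items. If $\EltOf(j,t)$ is a row $i\in I$, give each of them the label $i$ with probability $x_jA_{ij}/(U+1)$. This is at most $1$ by Lemma~\ref{lem:round}.
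\end{itemize}
The number of items labeled $i$ is $\Poi(\beta(Ax)_i)$. By the Poisson tail bound, it is within $\delta\beta$ of its mean, so we can take $a_i$ to be this number divided by $\beta$.

By Lemma~\ref{lem:base}, $\bar r_i\le\kappa m/\delta$ on $I$. So there are $\tO(n\kappa mB+n/B)=\tO(n\sqrt{\kappa m})$ items. Lemma~\ref{lem:count}, with $K=n$ and $H=\lceil\beta(U+2)\rceil$, computes all the counts with $\tO(n(m\kappa)^{1/4})$ queries.

\emph{Step 2.} For each $i\in I$, create $\Poi(\beta p_i\bar r_i)$ probes of row $i$, labeled by the column they return. There are $\tO(\kappa m)$ items, and the count of label $j$ is $\Poi(\beta(A^\top p)_j)$. Select the columns whose count is at least $(1-4.5\delta)\beta$. By the tail bound, this set has the required properties. Lemma~\ref{lem:count}, with $K=m$ and $H=\beta$, finds it with $\tO(m\sqrt\kappa)$ queries.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quantum}]
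Run \textsc{RoundCover} for the guesses $\theta=(1+\delta)^a/(2s)$, $a=0,1,\dots$. Abandon a guess when it exceeds the round bound of Lemma~\ref{lem:round}. By~\eqref{eq:range}, there are $\tO(1)$ guesses, and the first one that returns has $\theta\le(1+\delta)\OPT$. Its output, multiplied by $\theta$, is feasible and has cost at most $(1+O(\delta))\OPT$. Lemma~\ref{lem:qround} bounds the number of queries.
\end{proof}

\section{Lower Bound for the Weighted Set Cover Problem}\label{sec:wsc}

We now show that, for $m=n$, Corollary~\ref{cor:round} is optimal up to logarithmic factors, and so is Theorem~\ref{thm:quantum} for fixed $\eps$.

\begin{theorem}\label{thm:wsc}
Let $m=n$, $1\le\kappa\le n$ and $1\le\alpha\le\sqrt n/10^5$. Consider an algorithm that returns an $\alpha$-approximate solution of weighted set cover, integral or fractional, with probability at least $2/3$.
\begin{enumerate}
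\item[(a)] A randomized algorithm needs $\tOm(n^{3/2}\kappa^{1/2}/\alpha)$ queries, even if all costs lie in $\{1,\kappa\}$ and all keys equal $1$.
\item[(b)] A quantum algorithm for $\kappa$-ordered inputs needs $\tOm(n^{5/4}\kappa^{1/4}/\alpha^{3/2})$ queries.
\end{enumerate}
\end{theorem}

Taking $\kappa=n$ in (a) shows that some assumption on the order of the rows is necessary. Without one, a logarithmic approximation needs $\tOm(n^2)$ queries. Sorting the columns does not help, since in set cover all non-zero entries of a column are equal.

\subsection{The Hard Instances}

Let
\[
G=\bigl\lceil\sqrt{n/\kappa}\,\bigr\rceil,\qquad k=\Bigl\lfloor\frac{\sqrt{n\kappa}}{10^4\alpha}\Bigr\rfloor\ge10,
\]
and let $R\ge n/4$ be the largest multiple of $G$ that is at most $n/2$. Let $h$ be an integer with $k\le h\le n/(10^4\alpha)$.

In the problem $\textsc{ZeroRows}(h)$, the input is a matrix $\xi\in\{0,1\}^{R\times k}$ with at most one $1$ in each row and at most $h$ zero rows. The task is to output the set of zero rows.

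Given $\xi$, take the swap instance with unit demands. For each $i$, add a set $P_i=\{e_i\}$ of cost $k/h\le1$, and place it first in the list of $e_i$ with key $h/k$. The instance is $\kappa$-ordered. It has $k(G+1)+R\le n$ sets and $2R\le n$ elements. The main sets, together with the sets $P_i$ of the zero rows, form a cover of cost at most $2k$.

\begin{lemma}\label{lem:zero}
An $\alpha$-approximation algorithm that makes $Q$ queries on these instances gives a bounded-error algorithm for $\textsc{ZeroRows}(h)$ with $O(Q\log n)$ queries. This holds both classically and quantumly.
\end{lemma}

\begin{proof}
For an output $x$, list the rows $i$ with
\[
\frac hk\,x_{P_i}+\frac1\kappa\sum_jx_{T_{j,g(i)}}\ge1 .
\]
If $x$ is feasible, every zero row is listed. If $|x|\le2\alpha k$, the left-hand sides sum to at most
\[
2\alpha k\cdot\max\Bigl\{\frac hk,\ \frac R{\kappa G}\Bigr\}\le\frac R{100}.
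\]
So a correct output lists at most $R/100$ rows. If more rows are listed, replace the list by the empty one.

Before running the algorithm, permute the rows of $\xi$ uniformly, and apply an independent uniform cyclic shift to each row. Each zero row is listed with probability at least $2/3$. Given the resulting matrix, a fixed non-zero row of the original is equally likely to be any of its non-zero rows. So it is listed with probability at most $(R/100)/(R-h)\le1/50$. A majority vote over $O(\log n)$ independent runs recovers the zero rows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:wsc}}

\mypar{Part (a).}
Take $h=k$, so that all costs lie in $\{1,\kappa\}$ and all keys equal $1$. Draw a matrix with a single $1$ in each row, at independent uniform positions. Form a second matrix by deleting the $1$ from a uniformly random row. An algorithm for $\textsc{ZeroRows}(k)$ must distinguish the two. When run on the first matrix, it must therefore query the deleted position with probability at least $1/3$.

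In any row, the $1$ is among the first $\lfloor k/10\rfloor$ positions examined with probability at most $1/10$. With $q$ queries, at most $10q/k$ rows are examined further. Hence $1/3\le1/10+10q/(Rk)$, and $q=\Omega(Rk)$. Lemma~\ref{lem:zero} gives the claim.

\mypar{Part (b).}
Take $h=\lfloor n/(10^4\alpha)\rfloor$. We use the following case of the adversary bound of Ambainis~\cite{Ambainis}. Let $X$ and $Y$ be disjoint sets of inputs. Suppose that every input in $X$ is at Hamming distance one from at least $a$ inputs in $Y$, and every input in $Y$ is at distance one from at least $a'$ inputs in $X$. Then distinguishing $X$ from $Y$ takes $\Omega(\sqrt{aa'})$ quantum queries.

Fix a $1$ in each row after the first $h$. Let $X$ and $Y$ consist of the valid inputs in which the first $h$ rows contain $\lfloor h/2\rfloor$ and $\lfloor h/2\rfloor+1$ ones, respectively. Then $a\ge hk/2$ and $a'\ge h/2$. So $\textsc{ZeroRows}(h)$ needs
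\[
\Omega(h\sqrt k)=\Omega\bigl(n^{5/4}\kappa^{1/4}/\alpha^{3/2}\bigr)
\]
quantum queries, and Lemma~\ref{lem:zero} completes the proof.\qed

\end{document}
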